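# Angle structures on taut ideal triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lackenby asked whether every cusped hyperbolic 3–manifold has a taut ideal triangulation whose angles can be perturbed to be positive. We show that it is enough to have a decomposition into convex ideal polyhedra with suitable Hamiltonian cycles and compatible cone points. We deduce a positive answer for a class of alternating links with unrestricted twisting, including many non-fibred knots. For fundamental shadow links, the taut triangulation can be chosen to be geometric. The general question remains open.

**Keywords:** Taut ideal triangulation, angle structure, alternating link, Hamiltonian cycle

## 1 Introduction

In [11], Lackenby introduced taut ideal triangulations as a combinatorial counterpart to taut foliations, and constructed them using sutured manifold hierarchies. He also observed that they are degenerate cases of Casson's angled ideal triangulations, which belong to hyperbolic geometry. The last question of his paper asks whether one can always choose a taut ideal triangulation whose angles can be perturbed to give an angled one. A positive answer would lead from the foliation theory of a 3–manifold towards its hyperbolic structure.

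This paper falls short of answering that question in general. We give a sufficient condition, which makes no reference to fibring, and verify it for two infinite families.

Throughout, $M$ is a compact orientable 3–manifold whose boundary is a non-empty union of tori.

**Definition** Suppose that the faces of an ideal triangulation of $M$ are transversely oriented, so that each tetrahedron has two inward and two outward faces. In each tetrahedron, give angle $\pi$ to the edge between the inward faces and to the edge between the outward faces. Give angle $0$ to the other four edges. The triangulation is *taut* if these angles sum to $2\pi$ around every edge of $M$.

An *angle structure* assigns to each tetrahedron three positive angles with sum $\pi$, one for each pair of opposite edges, so that the angles around every edge of $M$ sum to $2\pi$. A taut ideal triangulation is *perturbable* if its angles are a limit of angle structures.

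The equations are linear, so a taut ideal triangulation is perturbable as soon as it has one angle structure. The difficulty is to find the two structures on the same triangulation. We will find them on a coarser decomposition, and then subdivide in a way that respects both.

**Definition** An *angled decomposition* of $M$ expresses $M-\partial M$ as a union of convex ideal hyperbolic polyhedra with faces glued in pairs, so that the dihedral angles around each edge sum to $2\pi$. The gluing maps need not be isometries. The decomposition is *geometric* if it realises a complete hyperbolic structure.

Given transverse orientations on the faces, the *equator* of a polyhedron is the union of the edges that lie between an inward and an outward face. The orientations are *equatorial* if

- the equator of each polyhedron is a simple closed curve through all of its vertices, and
- each edge of $M$ occurs at least once as an edge of a polyhedron that is not on its equator.

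Choose one vertex of each polyhedron, its *apex*. Triangulate each face containing the apex by the fan of diagonals from the apex. The apexes are *compatible* if these triangulations agree whenever two such faces are glued.

**Theorem 1** *Suppose that $M$ has an angled decomposition with equatorial transverse orientations and compatible apexes. Then the decomposition can be subdivided into a perturbable taut ideal triangulation. If the decomposition is geometric, then so is the triangulation.*

Our main application is to alternating links. Let $D$ be a connected alternating diagram whose bigon regions form disjoint linear chains. This holds for every reduced prime diagram other than the standard diagram of a $(2,n)$–torus link. If a maximal chain joins crossings $x_1,\dots,x_k$, replace it by a single edge from $x_1$ to $x_k$. Doing this for every chain gives a plane graph $\Gamma(D)$, which does not depend on the lengths of the chains. A plane graph is *inscribable* if it is the 1–skeleton of a convex ideal polyhedron.

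**Theorem 2** *Let $D$ be such a diagram of a link $L$, with $c$ crossings. If $\Gamma(D)$ is inscribable and has a Hamiltonian cycle, then the exterior of $L$ has a perturbable taut ideal triangulation with at most $4c-14$ tetrahedra.*

Every simple 4–connected planar graph is Hamiltonian, by Tutte [17], and inscribable, by Dillencourt and Smith [3]. The 1–skeleton of a prism also has both properties, and it is $\Gamma(D)$ for the pretzel diagrams below. We obtain the following.

**Corollary 3** *The exterior of $L$ has a perturbable taut ideal triangulation if*

- *$L$ has an alternating diagram whose underlying graph is simple and 4–connected, or*
- *$L$ is a pretzel link $P(p_1,\dots,p_m)$ with $m\geq 3$ and every $p_i\geq 2$.*

For example, when $p,q,r\geq 3$ are odd, the Alexander polynomial of $P(p,q,r)$ has leading coefficient $(pq+qr+rp+1)/4$. These knots are therefore not fibred.

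Our second application is to the fundamental shadow links of Costantino and Thurston. Every closed orientable 3–manifold is a Dehn filling of the exterior of one of these links [1].

**Theorem 4** *The exterior of every fundamental shadow link has a taut ideal triangulation that is geometric. Hence every closed orientable 3–manifold contains a link whose exterior has such a triangulation.*

Kang and Rubinstein [10] characterised perturbability in terms of normal surfaces. Veering triangulations are perturbable, by Hodgson, Rubinstein, Segerman and Tillmann [9]; see also [4]. However, there are manifolds with no veering triangulation [7]. Without the requirement of tautness, angle structures were constructed under a homological hypothesis in [8], and Ge [5] has recently shown that geometric triangulations always exist. Neither result provides a taut structure.

Several of our ingredients come from earlier work. Sleator, Tarjan and Thurston [16] used coning to relate polyhedra with a Hamiltonian cycle to sequences of diagonal exchanges. Hamiltonian cycles also appear as the equators of nearly flat ideal polyhedra in the work of Danciger, Maloni and Schlenker [2]. The tetrahedra that we insert along a chain of bigons, and the description of their angles by a convex sequence, are modelled on Guéritaud and Futer's treatment of punctured torus bundles and two-bridge links [6].

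## 2 Constructing perturbable taut triangulations

In this section, we prove Theorem 1. We will use the following result, which comes from an Euler characteristic count on $\partial M$.

**Proposition 5** ([11], Proposition 9) *Suppose that each tetrahedron of an ideal triangulation of $M$ has two inward and two outward faces. If every edge of $M$ receives the angle $\pi$ at least once, then the triangulation is taut.*

Let $P$ be a convex ideal polyhedron with apex $v$. Triangulate $\partial P$ by diagonals of its faces, using the fan from $v$ in each face that contains $v$. The *cone triangulation* of $P$ has one tetrahedron $v*t$ for each triangle $t$ not containing $v$. Such a triangle lies in a face not containing $v$, so each of these tetrahedra is non-degenerate.

**Lemma 6** *Suppose that the faces of $P$ are transversely oriented, and that the equator is a simple closed curve through all the vertices. Then the orientations extend over the cone triangulation so that*

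- *each tetrahedron has two inward and two outward faces, and*
- *each edge not on the equator receives the angle $\pi$ at least once.*

**Proof** Place the vertices on a round circle, in the order in which the equator visits them. The equator divides $\partial P$ into two discs, one consisting of inward faces and one of outward faces. Neither has an interior vertex. Hence each is a triangulated polygon, which we may draw using chords of the circle.

Orient every triangle of the cone triangulation by the cyclic order of its vertices. Together with the orientation of $P$, this gives a transverse orientation. On one of the two discs it points into $P$, and on the other it points out. After possibly reversing the direction of the circle, it agrees with the given orientations.

Consider a tetrahedron with vertices $p,q,r,s$ in cyclic order. Its boundary is, up to sign,
$$[qrs]+[pqs]-[prs]-[pqr].$$
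So two faces point inwards and two point outwards. The edges with angle $\pi$ are $pr$ and $qs$, the two whose chords cross.

Now consider an edge not on the equator. There are two cases.

**Case 1** The edge is $uw$, where $u,w\neq v$.

Then it lies in the interior of one of the two discs. Of the two adjacent triangles of that disc, one has its third vertex $x$ on the opposite side of the chord $uw$ from $v$. The tetrahedron $v*uwx$ has angle $\pi$ at $uw$.

**Case 2** The edge is $vu$.

At least one of the two discs does not have $vu$ as an edge. The triangles of that disc at $u$ do not contain $v$. They form a fan running between the two neighbours of $u$ on the equator, and these neighbours lie on opposite sides of the chord $vu$. So some triangle $uww'$ of the fan has $w$ and $w'$ on opposite sides of this chord. The tetrahedron $v*uww'$ has angle $\pi$ at $vu$. ∎

**Proof of Theorem 1** Triangulate each pair of glued faces as follows. If either contains the apex of its polyhedron, use the fan from that apex. This is well defined by compatibility. Otherwise use any triangulation. The cone triangulations now fit together to give an ideal triangulation of $M$.

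The dihedral angles of its tetrahedra are positive. They sum to $2\pi$ around an edge interior to a polyhedron, and to $\pi+\pi$ around a diagonal of a face. They sum to $2\pi$ around an original edge by hypothesis. So they form an angle structure. If the decomposition is geometric, then so is this subdivision.

Orient the triangles using Lemma 6. Each new edge is off the equator, and each original edge is off the equator of some polyhedron. Hence every edge receives the angle $\pi$, and the triangulation is taut by Proposition 5. The line segment from its taut angles to the above angle structure is the required perturbation. ∎

## 3 Alternating links and shadow links

We first recall the decomposition of an alternating link complement due to Thurston and Menasco; see [13] or Chapter 11 of [14].

Direct each edge of $D$ from its under-crossing end to its over-crossing end. The boundary of each region is then a directed cycle. The link complement is the union of two balls $B_+$ and $B_-$, each with the graph of $D$ on its boundary and the vertices removed. With suitable naming of the balls, each region of $B_+$ is glued to the same region of $B_-$ by a rotation through one step in the direction of its boundary.

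There is one edge of $M$ for each crossing $x$. It consists of the two edges of $B_+$ that end at $x$ and the two edges of $B_-$ that start at $x$. We collapse each bigon face to an edge, as usual. The edges belonging to the crossings of one chain then become a single edge of $M$.

If every chain has two crossings, both balls now have graph $\Gamma(D)$. A chain with $k\geq 3$ crossings, which we call *long*, leaves vertices of valence two. We remove these by inserting tetrahedra.

### Long chains

Let $x_1,\dots,x_k$ be a long chain. Let $e$ be the edge of $M$ that it determines, and let $b$ be the corresponding edge of $\Gamma(D)$. Let $A$ and $A'$ be the regions on its two sides. Label so that their directed boundaries contain the paths
$$u,x_1,\dots,x_k,w \qquad\text{and}\qquad u',x_k,\dots,x_1,w'$$
respectively.

In each ball, draw the fan from $x_1$ in the polygon $x_1\dots x_k$, once in $A$ and once in $A'$. Denote the arc $x_1x_j$ by $a_j$ in $B_+$ and by $b_j$ in $B_-$. Thus $a_2=b_2=e$.

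Also draw the arcs $ux_k$ and $u'x_1$ in $B_+$, and the arcs $x_1w$ and $x_kw'$ in $B_-$. The gluing identifies $ux_k$ with $x_1w$, giving an edge $d$. It identifies $u'x_1$ with $x_kw'$, giving an edge $d'$. It may happen that $d$ or $d'$ is an existing edge, or is shared with another chain. In that case we draw nothing new.

Use the labels of $B_-$, and write $x_{k+1}=w$ and $x_0=w'$. The polygon $x_1\dots x_{k+1}$ in $A$ inherits the fan at $x_1$ from $B_-$ and the fan at $x_2$ from $B_+$. Insert between these the stack of flat tetrahedra
$$T_j=x_1x_2x_jx_{j+1},\qquad 3\leq j\leq k.$$
Similarly, the polygon $x_0\dots x_k$ in $A'$ inherits the fans at $x_1$ and $x_0$. Insert between them the stack
$$T'_j=x_0x_1x_{j-1}x_j,\qquad 3\leq j\leq k.$$
The polygons used by different chains in the same region have disjoint interiors.

Now, in each ball, the two copies of the polygon $x_1\dots x_k$ meet along the chain and cobound a wedge. Flatten this wedge, identifying the two copies. Since the stacks have been inserted, each triangle and each diagonal involved is identified with exactly one other, distinct from itself. So we are collapsing a family of disjoint embedded arcs, and the manifold is unchanged.

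What remain of the balls are two polyhedra $P_+$ and $P_-$. The graph of each is $\Gamma(D)$ together with the diagonals $d$ and $d'$ of all the long chains. The edge $b$ is $a_k$ in $P_+$ and $b_k$ in $P_-$.

Writing $b_{k+1}=d$ and $a_{k+1}=d'$, the pairs of opposite edges of the new tetrahedra are as follows. The last line names the angles that we will assign to them.

| | | | |
|---|---|---|---|
| $T_j$ | $e,\ e$ | $a_j,\ b_j$ | $a_{j-1},\ b_{j+1}$ |
| $T'_j$ | $e,\ e$ | $a_j,\ b_j$ | $b_{j-1},\ a_{j+1}$ |
| angle | $\alpha_j$ | $\beta_j$ | $z_j$ |

We have now decomposed $M$ into $P_+$, $P_-$ and $2(k-2)$ tetrahedra for each long chain.

**Lemma 7** *If $\Gamma(D)$ is inscribable, then this decomposition can be made into an angled decomposition.*

**Proof** We use Rivin's theorem [15]. It states that exterior angles in $(0,\pi)$ on a 3–connected planar graph come from a convex ideal polyhedron if and only if

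- their sum at each vertex is $2\pi$, and
- their sum over the edges crossed by any other simple dual cycle is greater than $2\pi$.

Let $\theta$ denote the interior dihedral angles of a convex ideal polyhedron with graph $\Gamma(D)$. They sum to $2\pi$ at a vertex of valence four, and to $\pi$ at a vertex of valence three. Give these angles to both $P_+$ and $P_-$, and give angle $\pi$ to the new diagonals.

At a crossing belonging to no chain, the corresponding edge of $M$ receives the four angles of $\theta$ at that vertex. These sum to $2\pi$.

For a chain with edge $b$, the edge $e$ receives the angles of the four other edges at the endpoints of $b$. These sum to $2\pi-2\theta(b)$. If the chain has two crossings, then $e$ also receives $\theta(b)$ from each polyhedron, and the total is $2\pi$.

Fix a small $\varepsilon>0$, and make the following changes for each long chain.

- In $P_+$, decrease the angles on $ux_k$ and $u'x_1$ by $\varepsilon$, and increase those on $ux_1$ and $u'x_k$ by $\varepsilon$.
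- In $P_-$, decrease the angles on $x_1w$ and $x_kw'$ by $\varepsilon$, and increase those on $x_kw$ and $x_1w'$ by $\varepsilon$.

The decreased angles lie on $d$ and $d'$, and the increased ones lie on $e$.

Each change alternates in sign around a closed path of length four, so Rivin's vertex equations still hold. The new diagonals now have small positive exterior angles. Any other simple dual cycle separates the vertices into two sets, each with at least two members. The edges of $\Gamma(D)$ between these sets had total exterior angle greater than $2\pi$, and this persists for small $\varepsilon$. Hence $P_+$ and $P_-$ are realised as convex ideal polyhedra.

For each long chain, set
$$z_j=2\varepsilon\left(\frac{j-2}{k-2}\right)^2\quad(2\leq j\leq k),\qquad z_{k+1}=\theta(b).$$
For small $\varepsilon$, this sequence is strictly convex and lies in $[0,\pi)$. For $3\leq j\leq k$, define
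$$\alpha_j=\tfrac12(z_{j-1}-2z_j+z_{j+1}),\qquad \beta_j=\pi-\tfrac12(z_{j-1}+z_{j+1}).$$
Then $\alpha_j$, $\beta_j$ and $z_j$ are positive and sum to $\pi$. They are therefore the angles of an ideal tetrahedron.

It remains to check the edges. From the table, each of $a_j$ and $b_j$ with $3\leq j\leq k$ has total angle
$$2\beta_j+z_{j-1}+z_{j+1}=2\pi.$$
Here the term $z_2$ is zero, and the term $z_{k+1}=\theta(b)$ is supplied by $P_+$ or $P_-$.

Each of $d$ and $d'$ gains $z_k=2\varepsilon$ from a tetrahedron and loses $\varepsilon$ in each polyhedron. So this chain does not alter its total.

Finally, the tetrahedra of this chain contribute to $e$ the angle
$$4\sum_{j=3}^k\alpha_j+2z_3=2(z_{k+1}-z_k)-2(z_3-z_2)+2z_3=2\theta(b)-4\varepsilon.$$
The polyhedra contribute $2\pi-2\theta(b)+4\varepsilon$, giving $2\pi$ in all. The effects of different chains simply add, so the calculation remains valid when $d$ or $d'$ coincides with another edge. ∎

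**Lemma 8** *If $\Gamma(D)$ is Hamiltonian, then the decomposition has equatorial transverse orientations.*

**Proof** Let $C$ be a Hamiltonian cycle. Orient the regions on one side of $C$ from $B_-$ to $B_+$, and those on the other side from $B_+$ to $B_-$. Each face of $P_\pm$ lies in a region and takes its orientation. The equator of each of $P_+$ and $P_-$ is then $C$.

Now consider a long chain. Flattening the wedges identifies triangles in $A$ with triangles in $A'$. Their orientations must therefore be opposite, in the sense that one points into the ball and the other points out.

**Case 1** The edge $b$ lies in $C$.

Then $A$ and $A'$ are oppositely oriented. Orient all the triangles of each stack in the direction of its region. Every $T_j$ and $T'_j$ has two inward and two outward faces, with angle $\pi$ on $a_j$ and $b_j$.

**Case 2** The edge $b$ does not lie in $C$.

Orient the stack in $A'$ as before. The stack in $A$ has two triangles that are faces of $P_\pm$, namely $x_1x_2x_{k+1}$ and $x_1x_kx_{k+1}$. These keep the orientation of $A$. Give every other triangle of that stack the opposite orientation. The orientations then match across the wedges.

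The only tetrahedron whose angles differ from Case 1 is $T_k$. Its faces $x_1x_kx_{k+1}$ and $x_2x_kx_{k+1}$ both point inwards or both point outwards, and its other two faces point the other way. So it has angle $\pi$ on $x_kx_{k+1}$ and $x_1x_2$, both of which are the edge $e$.

In both cases, the equator of each tetrahedron is a 4–cycle, and its non-equatorial edges are those with angle $\pi$. We now check that every edge of $M$ is off some equator.

- A new diagonal $d$ or $d'$ is not in $C$.
- For $3\leq j\leq k$, the edges $a_j$ and $b_j$ have angle $\pi$ in $T'_j$.
- The edge at a crossing in no chain contains copies of all four edges at that vertex, and only two of these lie in $C$.
- Consider the edge $e$ of a chain. If $b$ lies in $C$, then one of the other two edges at $x_1$ does not, and $e$ contains a copy of it. If $b$ does not lie in $C$, then either $k=2$ and $e$ contains a copy of $b$, or $k\geq3$ and $e$ has angle $\pi$ in $T_k$. ∎

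**Proof of Theorem 2** By Lemmas 7 and 8 and Theorem 1, it suffices to find compatible apexes. Choose an edge of $\Gamma(D)$ that does not come from a chain, directed from $v_+$ to $v_-$. Let $v_\pm$ be the apex of $P_\pm$, and choose any apexes for the tetrahedra.

Triangular faces impose no condition. Any other pair of glued faces consists of a face of $P_+$ and a face of $P_-$ in the same region. Suppose that they contain $v_+$ and $v_-$ respectively. Since $\Gamma(D)$ is 3–connected, this region is one of the two adjacent to the chosen edge. In both of these regions, the rotation takes $v_+$ to $v_-$. So the two fans agree.

Finally, suppose that $\Gamma(D)$ has $n$ vertices. The boundary of $P_\pm$ is divided into $2n-4$ triangles, at least three of which contain the apex. Hence the total number of tetrahedra is at most
$$2(2n-7)+2\sum(k-2)=4n-14+2(c-n)\leq 4c-14,$$
where the sum is over the long chains. ∎

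### Shadow links

We use the following description of fundamental shadow link exteriors [1]. Colour the faces of a regular ideal octahedron alternately black and white. Glue two copies $O$ and $O'$ along their white faces by the identity. The result is a *block*, with four totally geodesic boundary components. Each of these is a thrice-punctured sphere made from two black triangles. The link complement is obtained from finitely many blocks by gluing these spheres in pairs by isometries. The gluing maps take triangles to triangles.

**Proof of Theorem 4** The octahedra form a geometric decomposition. All its faces are triangles, so any apexes are compatible. By Theorem 1, we need only find equatorial orientations.

The graph with a vertex for each block and an edge for each sphere is 4–valent. Orient it along an Euler circuit. This orients the spheres so that each block has two inward and two outward boundary components.

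Label the faces of the octahedron by the vertices of the cube $\{0,1\}^3$, with adjacent faces differing in one coordinate. Let the black faces be $000$, $011$, $101$ and $110$. By symmetry, we may assume that the inward black faces of a given block are $000$ and $011$. Orient the faces of its two octahedra as follows.

| | inward | outward |
|---|---|---|
| $O$ | $100,\ 000,\ 001,\ 011$ | $101,\ 111,\ 110,\ 010$ |
| $O'$ | $000,\ 010,\ 011,\ 111$ | $001,\ 101,\ 100,\ 110$ |

The black faces have the prescribed orientations. Each white face is inward for one octahedron and outward for the other, as the gluing requires.

Each of the four listed sets induces a path in the cube, in the order written. Hence, in each octahedron, the inward faces and the outward faces form two discs. Their common boundary is a simple closed curve with $12-3-3=6$ edges, which therefore passes through all six vertices.

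Every edge of the octahedron lies between a black face and a white face. Passing from $O$ to $O'$ changes the status of the white face but not of the black one. So the edge is off the equator in exactly one of $O$ and $O'$. The orientations are therefore equatorial. ∎

## 4 Further questions

The method of this paper looks for a taut structure that is already visible on a convex decomposition. It fails when the polyhedra have no suitable Hamiltonian cycles, and so it cannot settle Lackenby's question by itself.

(1) Does Theorem 2 hold for every hyperbolic alternating link? In general, one would need to cut $P_+$ and $P_-$ along further surfaces, as in a sutured manifold hierarchy. The resulting pieces need not be convex.

(2) Can the triangulations of Theorem 2 be chosen to be geometric? By the theory of Casson and Rivin, this amounts to asking that volume attain its maximum at an angle structure, rather than on the boundary of the space of angle structures.

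(3) Does every cusped hyperbolic 3–manifold have a finite cover with a triangulation that is both taut and geometric?
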